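# Free resolutions of optimal size for multigraded modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tchernev constructed an explicit free resolution of every finitely generated $\mathbb Z^m$-graded module over $\Bbbk[x_1,\dots,x_m]$. Its size can be exponential in the number of relations, even for $m=2$. We construct an explicit direct summand that is still a resolution, has length at most $m$, and has optimal worst-case size up to a factor independent of the size of the presentation. In particular, $\beta_i=O_m\big(\beta_1^{\lfloor m/2\rfloor}\beta_0^{\lceil m/2\rceil-1}\big)$ for every multigraded module and every $i\ge1$. We determine the order of the largest possible $i$th Betti number for every rank and corank of the presentation. Over an infinite field we find its exact value in three variables, and in any number of variables when the corank is small compared with the rank.

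## 1. Introduction

Let $\Bbbk$ be a field and $R=\Bbbk[x_1,\dots,x_m]$, with $m\ge2$. All $R$-modules are finitely generated and $\mathbb Z^m$-graded. Let $\Phi\colon E\to G$ be a homogeneous map of free modules with cokernel $L$, and let $S$ be a homogeneous basis of $E$. Put
$$n=|S|,\qquad r=\operatorname{rank}\Phi,\qquad c=n-r,\qquad h=\lfloor m/2\rfloor,\qquad \ell=\lceil m/2\rceil .$$
If $\Phi$ is a minimal presentation, then $n=\beta_1(L)$ and $r=\beta_0(L)-\operatorname{rank}L$, and we say that $L$ has *type* $(r,c)$. We set $\binom ab=0$ unless $0\le b\le a$.

Setting all variables equal to $1$ turns $G$ into a vector space $W$, and each $\Phi(s)$ into a vector $\phi(s)\in W$. These vectors represent a matroid $M$ of rank $r$ on $S$. For $A\subseteq S$, let $V(A)$ be the span of $\phi(A)$. For $A\ne\varnothing$, let $\deg A$ be the coordinatewise maximum of the degrees of its elements. Finally, let $S_\alpha=\{s\in S:\deg s\le\alpha\}$.

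### Previous results

* Tchernev [T, Theorem 7.5] constructed an explicit free resolution $T(\Phi,S)$ of $L$, generalizing the Taylor resolution. Its length can be $c+1$, whatever $m$ is. If $M$ is uniform, its $i$th module, for $i\ge2$, has rank
$$\binom{n}{r+i-1}\binom{r+i-3}{i-2}.\tag{1}$$
* Beecher proved that (1) bounds $\beta_i(L)$ for every module of type $(r,c)$, and that this is sharp when $m$ is unrestricted [Be1]. She also identified the multiplicities in $T(\Phi,S)$ with beta invariants [Be2].
* Charalambous and Tchernev constructed the minimal resolution when $\Phi$ is of generic type (defined below) and of uniform rank [CT1, CT2]. For generic type and arbitrary $M$, they expressed the Betti numbers as beta invariants of minors of $M$, without constructing the differentials [CT2]. Perling [P] has related formulas for reflexive modules.
* For quotients by monomial ideals, Bayer, Peeva and Sturmfels [BPS] constructed a resolution of length at most $m$ and bounded its ranks by face numbers of cyclic polytopes. This gives $\beta_i=O_m(n^h)$. For $m=3$ it gives the sharp bounds $\beta_2\le3n-6$ and $\beta_3\le2n-5$.

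### New results

Let $\mathcal C$ be a family of subsets of $S$, called *closed sets*, that contains every $S_\alpha$ and is stable under intersection. Let $\langle X\rangle$ be the smallest closed set containing $X$. For $I\in\mathcal C$, define its *extreme points* and its *interior* by
$$\operatorname{ex}I=\{a\in I: I-a\in\mathcal C\},\qquad I^\circ=I\setminus\operatorname{ex}I .$$
Call $\mathcal C$ *admissible* if $I=\langle\operatorname{ex}I\rangle$ for all $I\in\mathcal C$. Thus $\mathcal C$ is a convex geometry in the sense of [EJ]. We use three examples.

1. **All subsets.** The family $2^S$ is admissible.
2. **Generic type.** Following [CT2], $\Phi$ is *of generic type* if, for each $\alpha$ of the form $\deg A$, there is a unique minimal set $X$ of degree $\alpha$. Then $\mathcal C=\{S_\alpha\}$ is admissible. Indeed, for $a\in X$ the set $S_\alpha-a$ is empty or has degree less than $\alpha$, so it is closed. Moreover $\langle X\rangle=S_\alpha$.
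3. **Tie-breaking.** For any $\Phi$, choose linear orders $<_1,\dots,<_m$ on $S$ such that the $j$th coordinate of the degree weakly increases along $<_j$. Let $\mathcal C$ consist of all intersections of initial segments of these orders. A set $I$ is closed if and only if each $s\notin I$ lies above all of $I$ in some order. If $I\neq\varnothing$ is closed and $a_j$ is its $<_j$-largest element, then
$$\operatorname{ex}I=\{a_1,\dots,a_m\},\qquad I^\circ=\{s: s<_ja_j\text{ for all }j\}.\tag{2}$$
The $a_j$ need not be distinct. They generate $I$, so $\mathcal C$ is admissible.

For $\varnothing\ne I\in\mathcal C$, let $N_I=(M|I)/I^\circ$, a matroid on $\operatorname{ex}I$. Write $\nu(N)$ for the nullity of a matroid $N$ (its size minus its rank), and $\beta(N)$ for Crapo's beta invariant.

**Theorem A.** *For every admissible $\mathcal C$, formula (5) below defines a multigraded free resolution $F(\mathcal C)$ of $L$, with $F_0=G$ and*
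$$F_i=\bigoplus_{\substack{\varnothing\ne I\in\mathcal C\\ \nu(N_I)=i-1}}R(-\deg I)^{\beta(N_I)}\qquad(i\ge1).$$

1. *It is isomorphic to a direct summand of $T(\Phi,S)$. If $\Phi$ has no zero column, then $F(2^S)\cong T(\Phi,S)$.*
2. *If $\Phi$ is of generic type, $\Phi(E)\subseteq(x_1,\dots,x_m)G$ and $\mathcal C=\{S_\alpha\}$, then it is minimal.*
3. *If $\mathcal C$ comes from a tie-breaking, then it has length at most $m$.*

**Theorem B.** *Let $\mathcal C$ come from any tie-breaking, and let $b_i=\operatorname{rank}F_i$, so that $\beta_i(L)\le b_i$. For $2\le i\le m$,*
$$b_i\le\binom{m-2}{i-2}\binom{c+m-i}{m-1},\tag{B1}$$
$$b_i\le2\,\mathrm{Bell}(m)\binom{m-2}{i-2}\,c^{\,h}\,(r+1)^{\ell-1},\tag{B2}$$
*where $\mathrm{Bell}(m)$ is the number of partitions of an $m$-set. If $m=3$, then*
$$b_2\le\mu+c,\qquad b_3\le\mu,\qquad\text{where }\ \mu=\sum_{k=0}^{c-1}\min(k,2r).\tag{B3}$$

**Theorem C.** *Let $r,c\ge1$.*

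1. *If $\Bbbk$ is infinite and $m=3$, some module of type $(r,c)$ has $\beta_2=\mu+c$ and $\beta_3=\mu$.*
2. *If $\Bbbk$ is infinite and $r\ge(\ell-1)c+h$, some module of type $(r,c)$ has Betti numbers attaining (B1) for all $i$ simultaneously.*
3. *For $2\le i\le\min(m,c+1)$, the largest value of $\beta_i$ among modules of type $(r,c)$ is*
$$\Theta\!\left(c^{\,\min(h,\;r+i-1)}\,\min(r,c)^{\ell-1}\right),$$
*and $b_i$ always satisfies the corresponding upper bound. The constants depend only on $m$, except that the lower one also depends on $|\Bbbk|$ when $\Bbbk$ is finite.*

For $i>\min(m,c+1)$ we have $b_i=0$. In three variables and for $n\ge3r$, the sharp bounds read
$$\beta_2\le(2r+1)(n-2r),\qquad\beta_3\le r(2n-4r-1).$$
The case $r=1$ gives $3n-6$ and $2n-5$. For $r=10$ and $n=100$, the maximum of $\beta_3$ is $1590$, whereas (1) exceeds $10^{16}$.

To my knowledge the following are new:

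* the resolution of Theorem A, including the differentials of the minimal resolution for generic type and arbitrary $M$;
* the bounds of Theorems B and C beyond the case $r=1$ of monomial ideals.

The optimality is a worst-case statement: for a particular non-generic module, $F(\mathcal C)$ need not be minimal. The constant in (B2) is not optimized, and for $r=1$ the constant of [BPS] is better.

Tie-breaking comes from [BPS]. The minors $N_I$, and the part of the complex (4) with fixed $I$, appear in [CT2]. Our matching is a sequence of element matchings, as in [J]. The shape of (B2) was suggested by the Clarkson–Shor bound for levels in arrangements [CS], but our proof is deterministic and applies to arbitrary matroids.

## 2. The construction

Fix an admissible $\mathcal C$. The definitions give the following facts.

* For closed $I$, we have $\langle X\rangle=I$ if and only if $\operatorname{ex}I\subseteq X\subseteq I$.
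* Every $A$ with $I^\circ\subseteq A\subseteq I$ is closed. In particular, $(\operatorname{ex}I)-a\subseteq\operatorname{ex}(I-a)$ for $a\in\operatorname{ex}I$.
* For $X\neq\varnothing$ we have $\deg\langle X\rangle=\deg X$, since $S_{\deg X}$ is closed.

Fix a linear order $<$ on $S$ whose initial segments are closed. One exists, by repeatedly removing an extreme point. Then $\max I\in\operatorname{ex}I$ for every nonempty closed $I$. The *greedy basis* of $A\subseteq S$ is
$$g(A)=\big\{s\in A:\phi(s)\notin V(\{t\in A:t<s\})\big\}.$$
Its image under $\phi$ is a basis of $V(A)$.

### The beta invariant

For a matroid $N$ on a nonempty ordered set with least element $e$, define a family $\mathcal B(N)$ of bases recursively.

* If $e$ is the only element, then $\mathcal B(N)=\varnothing$ if $e$ is a loop, and $\mathcal B(N)=\{\{e\}\}$ otherwise.
* If there are other elements and $e$ is a loop or a coloop, then $\mathcal B(N)=\varnothing$.
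* In the remaining case, $\mathcal B(N)=\mathcal B(N\setminus e)\sqcup\{U\cup e:U\in\mathcal B(N/e)\}$.

This is the deletion–contraction recursion for the beta invariant, so $|\mathcal B(N)|=\beta(N)$ [Cr].

If $N$ has $k\ge2$ elements, then $\beta(N)>0$ if and only if $N$ is connected [Cr]. In that case $N$ has no loops or coloops. For $k\ge2$, the recursion and Pascal's rule give
$$\beta(N)\le\binom{k-2}{\nu(N)-1},\quad\text{with equality if $N$ is uniform.}\tag{3}$$

### A cubical complex

Define a complex $C$ of vector spaces as follows. The space $C_q$ is the direct sum of spaces $V(A)[I,A]$, over all $I\in\mathcal C$ and $I^\circ\subseteq A\subseteq I$ with $|I\setminus A|=q$. Here $[I,A]$ is a formal symbol. The differential is
$$\partial\big(v[I,A]\big)=\sum_{a\in I\setminus A}(-1)^{|\{b\in I\setminus A\,:\,b<a\}|}\big(v[I,A\cup a]-v[I-a,A]\big).\tag{4}$$
The usual cubical cancellation gives $\partial^2=0$. We augment $C$ by $v[I,I]\mapsto v\in W$.

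A *cell* is a triple $\sigma=(I,A,s)$ with $I,A$ as above and $s\in g(A)$. We identify it with $\phi(s)[I,A]$. The cells form a basis of $C$.

Let $[\sigma:\tau]$ be the coefficient of $\tau$ in $\partial\sigma$. It can be nonzero in only two cases.

* For $\tau=(I-a,A,s)$, it is $\pm1$.
* For $\tau=(I,A\cup a,t)$, it is, up to sign, the coefficient of $\phi(t)$ when $\phi(s)$ is expanded in the greedy basis of $A\cup a$. This is a ratio of minors of $\phi$. It vanishes for $t>s$ and is $\pm1$ for $t=s$.

### The matching and the differential

For each nonempty closed $I$, write $\operatorname{ex}I=\{e_1>\dots>e_k\}$. At stage $t=1,\dots,k$, match $(I,A,s)$ with $(I,A\cup e_t,s)$, where $e_t\notin A$, whenever both are cells and neither has been matched earlier. Cells that are never matched are *critical*.

Form a weighted directed graph on the cells. For each pair with $[\sigma:\tau]\ne0$, draw

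* an *ordinary* edge $\sigma\to\tau$ of weight $[\sigma:\tau]$, if the two cells are not matched to each other;
* a *reversed* edge $\tau\to\sigma$ of weight $-[\sigma:\tau]^{-1}$, if they are.

**Lemma 1.** *This graph has no directed cycle.*

*Proof.* Both $I$ and $s$ weakly decrease along every edge, so they are constant on a cycle. On a cycle, therefore, an ordinary edge adds one element to $A$ and a reversed edge removes one. Two reversed edges cannot be consecutive, so the two kinds alternate.

Let $t$ be the earliest stage at which an edge of the cycle was matched. That edge removes $e_t$, so some ordinary edge of the cycle adds $e_t$. Both ends of this ordinary edge lie on reversed edges of the cycle, so both were unmatched before stage $t$. They would then have been matched to each other at stage $t$, a contradiction. ∎

**Lemma 2.** *The critical cells with first entry $I$ are the cells $(I,\,I^\circ\cup U,\,\max I)$ with $U\in\mathcal B(N_I)$. They all have homological degree $\nu(N_I)$.*

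*Proof.* Put $p=e_1=\max I$. If $p\notin A$, then $g(A\cup p)$ is $g(A)$ or $g(A)\cup p$. So stage 1 leaves exactly the cells $(I,I^\circ\cup U,p)$ with $U\in\Gamma(N_I)$, where
$$\Gamma(N)=\{U: p\in U,\ p\text{ is not spanned by }U-p\text{ in }N\}.$$
We show by induction on $k$ that, for any matroid $N$ on $\{e_1>\dots>e_k\}$, stages $2,\dots,k$ reduce $\Gamma(N)$ to $\mathcal B(N)$. This is clear for $k=1$.

For $k\ge2$, put $e=e_k$. The members of $\Gamma(N)$ avoiding $e$ form $\Gamma(N\setminus e)$. The others are the sets $U\cup e$ with $U\in\Gamma(N/e)$. Stages $2,\dots,k-1$ act separately on these two parts, and by induction they leave $\mathcal B(N\setminus e)$ and $\{U\cup e:U\in\mathcal B(N/e)\}$.

If $e$ is a loop or a coloop, then $N\setminus e=N/e$, and stage $k$ matches everything. Otherwise these two matroids have different ranks and hence no common basis, so stage $k$ matches nothing. This proves the claim.

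Since $U$ is a basis of $N_I$, the degree $|\operatorname{ex}I|-|U|$ equals $\nu(N_I)$. ∎

Let $w(\sigma,\tau)$ be the sum, over all directed paths from $\sigma$ to $\tau$, of the product of the edge weights. This sum is finite by Lemma 1. Write $I_\sigma$ for the first entry of $\sigma$.

By Lemma 2, a critical cell of degree $0$ has the form $(I,I,s)$ with $\operatorname{ex}I=\{s\}$. Hence $\deg I=\deg s$.

**Definition.** Put $F_0=G$. For $q\ge0$, let $F_{q+1}$ be the free $R$-module with a generator $f_\sigma$ of multidegree $\deg I_\sigma$ for each critical cell $\sigma$ of degree $q$. Set
$$d f_\sigma=\begin{cases}\Phi(s),&q=0,\ \sigma=(I,I,s),\\[4pt]\displaystyle\sum_{\tau}w(\sigma,\tau)\,x^{\deg I_\sigma-\deg I_\tau}f_\tau,&q\ge1,\end{cases}\tag{5}$$
where $\tau$ runs over the critical cells of degree $q-1$.

If $w(\sigma,\tau)\ne0$ in (5), then $I_\tau\subseteq I_\sigma$. By Lemma 2 the inclusion is strict.

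## 3. Proof of Theorem A

For $J\in\mathcal C$, let $C(J)$ be the subcomplex of $C$ formed by the summands with $I\subseteq J$.

**Lemma 3.** *The complex $C(J)$ is a resolution of $V(J)$.*

*Proof.* Filter $C(J)$ by lower bounds on $|A|$. The associated graded complex is a direct sum over the closed sets $A\subseteq J$. Up to sign, the summand for $A$ is $V(A)$ tensored with the augmented chain complex of the simplicial complex
$$\Delta=\{H\subseteq J\setminus A:\ A\cup H\in\mathcal C,\ H\subseteq\operatorname{ex}(A\cup H)\},$$
with $H$ in degree $|H|$. For $A=J$ this summand is the subcomplex $V(J)[J,J]$, which the augmentation maps isomorphically onto $V(J)$. So it suffices to show that $\Delta$ is acyclic when $A\ne J$.

Partition the faces $H$ of the full simplex on $J\setminus A$ according to $I=\langle A\cup H\rangle$. The class of $I$ is the Boolean interval
$$(\operatorname{ex}I)\setminus A\ \subseteq\ H\ \subseteq\ I\setminus A .$$
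The one-element classes are exactly the faces of $\Delta$. Filter the relative chain complex of the simplex modulo $\Delta$ by $|I|$. Its graded pieces are sums of chain complexes of Boolean intervals with more than one element, and these are exact. Thus $\Delta$ has the homology of a nonempty simplex. ∎

We now use algebraic Morse theory [Sk, JW] in the following form. Suppose a finite based complex has a matching whose graph, defined as above, has no directed cycle. Then:

* the critical cells span a complex with differential $\sigma\mapsto\sum w(\sigma,\tau)\tau$, summed over critical cells of one degree less;
* the map $\sigma\mapsto\sum w(\sigma,\tau)\tau$, summed over all cells of the same degree, is a homotopy equivalence from this complex to the original one.

In degree $0$ the second map is the inclusion, because no edge leaves a critical cell of degree $0$.

Our matching restricts to $C(J)$, and a path starting in $C(J)$ stays there. By Lemmas 1 and 3, the critical cells with $I\subseteq J$ therefore span a resolution $D(J)$ of $V(J)$. Its matrix entries are the numbers $w(\sigma,\tau)$, and its augmentation is $(I,I,s)\mapsto\phi(s)$.

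**Exactness.** We have $\deg I\le\alpha$ if and only if $I\subseteq S_\alpha$. So the multidegree $\alpha$ part of $\cdots\to F_2\to F_1$ is $D(S_\alpha)$. The natural map $G_\alpha\to W$ is injective and identifies $(\operatorname{im}\Phi)_\alpha$ with $V(S_\alpha)$. Hence $F(\mathcal C)$ is a complex and resolves $L$. Lemma 2 gives the stated free modules.

**Part (2).** Distinct nonempty members of $\{S_\alpha\}$ have distinct degrees. Since $I_\tau\subsetneq I_\sigma$ in (5), no differential has a unit entry.

**Part (3).** If $\beta(N_I)\neq0$, then $N_I$ has positive rank. By (2), $\nu(N_I)+1\le|\operatorname{ex}I|\le m$.

**Part (1).** Regard $J\mapsto V(J)$ as a module $V$ over the incidence algebra of the poset $\mathcal C$. The indecomposable projectives are the $P_I$, where $P_I(J)=\Bbbk$ for $J\supseteq I$ and $P_I(J)=0$ otherwise. The space $\operatorname{Hom}(P_I,P_{I'})$ is $\Bbbk$ if $I'\subseteq I$, and zero otherwise.

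The complexes $D(J)$ form a projective resolution of $V$, with one summand $P_{I_\sigma}$ for each critical cell. This resolution is minimal, because $I_\tau\subsetneq I_\sigma$.

The complex of vector spaces underlying $T_{\ge1}(\Phi,S)$ has summands $T_X$ indexed by nonempty subsets $X\subseteq S$. By [T, Theorems 6.2 and 6.5], the summands with $X\subseteq J$ form a subcomplex that resolves $V(J)$. So the modules $T_X\otimes P_{\langle X\rangle}$ form another projective resolution of $V$. It contains the minimal one as a direct summand, compatibly with the augmentations.

Now apply the additive functor that sends $P_I$ to $R(-\deg I)$, and the canonical map $P_I\to P_{I'}$ to $x^{\deg I-\deg I'}$. Since $\deg\langle X\rangle=\deg X$, the two resolutions become $F_{\ge1}$ and $T_{\ge1}(\Phi,S)$. The splitting extends by the identity of $G$.

Finally, suppose $\Phi$ has no zero column. Then Tchernev's differential maps $T_X$ into summands indexed by proper subsets of $X$. For $\mathcal C=2^S$ both projective resolutions are therefore minimal, and so they are isomorphic. ∎

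## 4. Proof of Theorem B

From now on $\mathcal C$ comes from linear orders $<_1,\dots,<_m$. For $i\ge1$, the number $b_i$ depends only on these orders and on $M$.

Any orders and any vectors $\phi(s)\in W$ have a *model*
$$\widetilde\Phi\colon\bigoplus_{s\in S}R(-\pi(s))\to R\otimes W,\qquad s\mapsto x^{\pi(s)}\otimes\phi(s),$$
where $\pi(s)_j\in\{1,\dots,n\}$ is the position of $s$ in $<_j$. The model is of generic type, and its family $\{S_\alpha\}$ is $\mathcal C$. By Theorem A(2),
$$b_i=\beta_i(\operatorname{coker}\widetilde\Phi)\qquad(i\ge1).\tag{6}$$

### 4.1. Proof of (B1)

By (6), $b_i\le\beta_{i-2}(\ker\widetilde\Phi)$ for $i\ge2$. So the following lemma suffices.

**Lemma 4.** *For any $\Phi$, the kernel $K$, which has rank $c$, satisfies*
$$\beta_j(K)\le u_j(m,c):=\binom{m-2}{j}\binom{c+m-2-j}{m-1}.$$

*Proof.* We use induction on $m$ and then on $n$. If $m=2$, then $K$ is a second syzygy and hence free of rank $c$, as required. The case $n=0$ is trivial.

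Let $m\ge3$. Choose $a\in S$ whose degree has the largest $m$th coordinate, and let $K'$ be the kernel of $\Phi$ restricted to the span of $S-a$. Taking the coefficient of $a$ gives, up to a degree shift, an exact sequence
$$0\to K'\to K\to\mathfrak a\to0$$
with $\mathfrak a$ a monomial ideal. If $\mathfrak a=0$, we are done by induction. Otherwise $K'$ has rank $c-1$.

A monomial $x^\gamma$ lies in $\mathfrak a$ if and only if $\phi(a)\in V(S_{\gamma+\deg a}-a)$. By the choice of $a$, this condition does not involve the $m$th coordinates.

Set $x_m=1$ in $\Phi$, and denote the corresponding objects over $\Bbbk[x_1,\dots,x_{m-1}]$ by bars. Then $\mathfrak a=\bar{\mathfrak a}R$, so $\mathfrak a$ and $\bar{\mathfrak a}$ have the same Betti numbers. There is also an exact sequence $0\to\bar K'\to\bar K\to\bar{\mathfrak a}\to0$. The modules $\bar K$ and $\bar K'$ have ranks $c$ and $c-1$, because $\phi$ is unchanged. The two long exact sequences of Tor give
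$$\begin{aligned}\beta_j(K)&\le\beta_j(K')+\beta_j(\bar K)+\beta_{j-1}(\bar K')\\&\le u_j(m,c-1)+u_j(m-1,c)+u_{j-1}(m-1,c-1)\\&=\binom{m-2}{j}\left[\binom{c+m-3-j}{m-1}+\binom{c+m-3-j}{m-2}\right]=u_j(m,c).\qquad∎\end{aligned}$$

### 4.2. Proof of (B2)

By (B1) we may assume $c\ge1$. Let $g_j(X)$ be the greedy basis of $X$ for the order $<_j$. Put $S^j=S\setminus g_j(S)$, so that $|S^j|=c$.

Suppose that $I$ contributes to $b_i$, where $i\ge2$. Then $N_I$ has at least two elements, and it has no loops or coloops. In the notation of (2), this means that $\phi(a_j)\notin V(I^\circ)$ and $\phi(a_j)\in V(I-a_j)$ for all $j$. The second condition implies $a_j\in S^j$.

For $X\subseteq S$ and $P\subseteq\{1,\dots,m\}$, define a *$P$-corner of $X$* to be a family $(a_j)_{j\in P}$ such that

* $a_j\in X\cap S^j$ for all $j\in P$;
* $a_l\le_ja_j$ for all $j,l\in P$;
* no $\phi(a_j)$ is spanned by the *interior* $\{s\in X:s<_la_l\text{ for all }l\in P\}$.

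A contributing set $I$ is determined by $(a_1,\dots,a_m)$, and this family is a $\{1,\dots,m\}$-corner of $S$.

**Lemma 5.** *If $|P|=d$, then $X$ has at most $\mathrm{Bell}(d)\,c^{\lfloor d/2\rfloor}(r+1)^{\lceil d/2\rceil}$ $P$-corners. If $d\ge2$ and $k\in P$, these corners have at most $\mathrm{Bell}(d)\,c^{\lfloor d/2\rfloor}(r+1)^{\lceil d/2\rceil-1}$ distinct restrictions to $P-k$.*

*Proof.* We use induction on $d$. For $d=0$ there is one corner. For $P=\{j\}$ we have $a_j\in g_j(X)$, so there are at most $r$.

Let $d\ge2$. The idea is that one well-chosen element eliminates at least two orders. Given a corner, let $p$ be the $<_k$-largest of the elements $a_j$ with $j\in P-k$. Put
$$Q=\{j\in P-k:a_j=p\},\qquad P'=P\setminus(Q\cup k),$$
$$X'=\{s\in X:s<_jp\text{ for all }j\in Q\cup k\}.$$
Then $Q\ne\varnothing$, and $a_j\in X'$ for every $j\in P'$. Since $p\le_ka_k$, the interior of $(a_j)_{j\in P'}$ in $X'$ is contained in the interior of the original corner. So $(a_j)_{j\in P'}$ is a $P'$-corner of $X'$, and $|P'|\le d-2$.

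The restriction to $P-k$ is determined by $Q$, by $p$ and by this smaller corner. For each $Q$ there are at most $c$ choices of $p$. By induction, the number of restrictions is at most
$$c\sum_{t=1}^{d-1}\binom{d-1}{t}\mathrm{Bell}(d-1-t)\;c^{\lfloor d/2\rfloor-1}(r+1)^{\lceil d/2\rceil-1}.$$
The recurrence $\mathrm{Bell}(d)=\sum_{t=0}^{d-1}\binom{d-1}{t}\mathrm{Bell}(d-1-t)$ gives the second assertion.

Now fix a restriction, and let $Z=\{s\in X:s<_ja_j\text{ for all }j\in P-k\}$. If $a_k\ne p$, then $a_k>_kp$. So $a_k$ differs from all the other entries and lies in $Z$. The interior of the corner is $\{s\in Z:s<_ka_k\}$, and hence $a_k\in g_k(Z)$. There are thus at most $r+1$ choices of $a_k$, which proves the first assertion. ∎

Apply the lemma with $X=S$, $P=\{1,\dots,m\}$ and $k=m$. There are at most $\mathrm{Bell}(m)\,c^h(r+1)^{\ell-1}$ possibilities for $(a_1,\dots,a_{m-1})$.

We claim that each of them arises from at most two sets $I$ contributing to $b_i$. Let $p$ and $Z$ be as in the proof above. One possibility is $a_m=p$. Suppose instead that $a_m\ne p$. Put $B=\{a_1,\dots,a_{m-1}\}$, and for each $<_m$-initial segment $Y$ of $Z$ put
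$$\rho(Y)=\dim V(Y\cup B)-\dim V(Y).$$
This number weakly decreases as $Y$ grows. Since $a_m$ is not a coloop of $N_I$,
$$\rho(I^\circ)=\operatorname{rank}N_I=|B|+2-i .$$
Since $a_m$ is not a loop either, $\rho(I^\circ\cup a_m)=|B|+1-i$. So $a_m$ is the unique element of $Z$ at which $\rho$ drops from $|B|+2-i$ to $|B|+1-i$. This proves the claim.

By (3), each $I$ contributes at most $\binom{m-2}{i-2}$ to $b_i$. This proves (B2). ∎

### 4.3. Proof of (B3)

Let $m=3$. Exactness gives $b_1-b_2+b_3=r$, and $b_1\le n$. So $b_2\le b_3+c$, and it suffices to bound $b_3$.

The number $b_3$ counts the closed sets $I$ for which $N_I$ consists of three parallel nonloops $a_1,a_2,a_3$. Call the corresponding triples *good*. We make three observations. Each also holds with the indices 1 and 2 interchanged.

**(a) A good triple is determined by $(a_1,a_2)$.** Scan the set $\{s:s<_1a_1,\ s<_2a_2\}$ in the order $<_3$. Then $a_3$ is the element at which $\phi(a_1)$ first enters the span.

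**(b) If $a_1$ has $k$ predecessors in $(S^1,<_1)$, it is the first entry of at most $k$ good triples.** The set $X=\{s:s<_1a_1\}$ has nullity $k$. The vector $\phi(a_2)$ is spanned by $I^\circ\cup a_3$, whose elements lie in $X$ and precede $a_2$ in $<_2$. So $a_2$ belongs to the $k$-element set $X\setminus g_2(X)$, and (a) applies.

**(c) For fixed $a_1$, at most $r$ good triples have $a_2<_3a_1$.** In such a triple, $a_2$ lies in $X'=\{s:s<_1a_1,\ s<_3a_1\}$. Its $<_2$-predecessors in $X'$ lie in $I^\circ$, so they do not span it. Hence $a_2\in g_2(X')$, and (a) applies.

By (b), $b_3\le\binom c2$. This equals $\mu$ when $c\le2r$.

Now let $c\ge2r$. By (b), at most $2\binom r2$ good triples have $a_1$ among the first $r$ elements of $S^1$, or $a_2$ among the first $r$ elements of $S^2$. By (a), the remaining triples correspond to the edges $(a_1,a_2)$ of a simple bipartite graph with $c-r\ge r$ vertices on each side.

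Order the vertices of this graph by $<_3$, breaking ties between two copies of the same element arbitrarily. By (c), every vertex has at most $r$ earlier neighbours. Take an initial segment containing exactly $r$ vertices of the first side, and say it contains $t$ vertices of the second. It spans at most $rt$ edges. So the graph has at most
$$rt+r\big(2(c-r)-r-t\big)=r(2c-3r)$$
edges. Therefore
$$b_3\le r(r-1)+r(2c-3r)=r(2c-2r-1)=\mu.\qquad∎$$

## 5. Proof of Theorem C

Call a system of $m$ orders on $S$ an *antichain* if no element is below another in all of the orders. Then all singletons are closed.

Suppose in addition that the vectors $\phi(s)$ are nonzero and span $W=\Bbbk^r$. Then $b_1=n$. By (6), the cokernel of the model has type $(r,c)$ and Betti numbers $b_i$.

If $\Bbbk$ is infinite, we may choose $\phi$ so that $M$ is uniform. Then $N_I$ is loopless and has positive nullity exactly when $|I^\circ|<r<|I|$. In that case it is uniform of nullity $|I|-r$. By (3), for $i\ge2$,
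$$b_i=\sum_{\substack{I\in\mathcal C,\ |I|=r+i-1\\|\operatorname{ex}I|\ge i}}\binom{|\operatorname{ex}I|-2}{i-2}.\tag{7}$$

### 5.1. Part (1)

Insert the elements $1,\dots,n$ one at a time into three orders. Put $s$ at the top of the order $<_j$ with $j\equiv s\pmod3$, and at the bottom of the other two. The result is an antichain.

By (7), $b_3$ is the number $y_n$ of closed sets with $r+2$ elements and three extreme points. We keep $r$ fixed and use induction on $n$, starting from $y_r=0$.

Rename the orders so that $n$ is at the top of $<_3$. The sets that avoid $n$ are counted by $y_{n-1}$. A set $I$ containing $n$ has $a_3=n$. For the rest of the count we work inside $\{1,\dots,n-1\}$.

Given $a_1$, the set $I-n$ must consist of the $r+1$ elements of $\{s:s\le_1a_1\}$ that are smallest for $<_2$. It must also contain $a_1$, and $a_1$ must not be its $<_2$-largest element. So $a_1$ occurs, and then occurs exactly once, if and only if

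* it has at least $r$ predecessors in $<_1$, and
* fewer than $r$ elements precede it in both $<_1$ and $<_2$.

The first condition holds for $n-1-r$ elements. An element $t$ precedes $s$ in both orders if and only if $t>s$ as integers and $t\equiv n\pmod3$. So the second condition fails exactly for the integers $s<n-3r$, and these all satisfy the first condition. Hence
$$y_n-y_{n-1}=(n-1-r)-\max(0,\,n-1-3r)=\min(n-1-r,\,2r).$$
Summing gives $b_3=\mu$. Since $b_1=n$, also $b_2=\mu+c$. ∎

### 5.2. Block orders, and part (2)

Partition $S$ into nonempty blocks $Y_1,\dots,Y_\ell$. Choose orders with the following properties.

* For $u\le h$, the block $Y_u$ is a final segment of both $<_{2u-1}$ and $<_{2u}$, and these two orders are opposite on it.
* If $m$ is odd, $Y_\ell$ is a final segment of $<_m$, and the orders $<_1$ and $<_m$ are opposite on it.

These orders form an antichain.

A *standard set* is a union of possibly empty intervals $I_u\subseteq Y_u$. If $m$ is odd, we require $I_\ell$ to be an initial segment of $(Y_\ell,<_m)$.

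Every element outside a standard set lies above the whole set in one of the orders, so standard sets are closed. The endpoints of each nonempty $I_u$ with $u\le h$ are extreme. For odd $m$, so is the top of $I_\ell$ if it is nonempty.

Suppose $r\ge(\ell-1)c+h$, that is, $n\ge\ell c+h$. Then we can take $|Y_u|\ge c+1$ for $u\le h$, and $|Y_\ell|\ge c$.

For nonnegative integers with $t_1+\dots+t_m=c-i+1$, delete from $S$ the top $t_j$ elements of each order $<_j$. This gives $\binom{c+m-i}{m-1}$ distinct standard sets of size $r+i-1$. Each has $m$ extreme points, because at most $c-1$ elements were deleted. By (7), equality holds in (B1) for every $i$. ∎

### 5.3. Part (3)

**Upper bound.** If $r+i-1\ge h$, use (B2) when $r\le c$, and use (B1) when $r\ge c$. In the second case note that $h+\ell-1=m-1$.

If $r+i-1<h$, then $n\le mc$. A contributing set $I$ is determined by $\operatorname{ex}I$, which has $\operatorname{rank}N_I+i-1\le r+i-1$ elements. So
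$$b_i\le\binom{m-2}{i-2}n^{r+i-1}=O_m(c^{\,r+i-1}).$$

**Lower bound for $c<4m^2$.** Here the claimed order of magnitude is bounded in terms of $m$, so we only need $\beta_i\ge1$. The module
$$R\big/\big((x_1,x_2)^{c-i+2}+(x_3,\dots,x_i)\big)\ \oplus\ (R/(x_1))^{r-1}$$
has type $(r,c)$. It has $\beta_i\ge1$, because the first ideal has height $i$.

**Lower bound for $c\ge4m^2$.** Put
$$r'=\min\big(r,\lfloor c/(4m)\rfloor\big),\qquad z=r'+i-1 .$$
Then $\min(r,c)/(8m)\le z\le c/(2m)-1$. It suffices to construct a suitable module of type $(r',c)$, since we can then add $r-r'$ copies of $R/(x_1)$.

Take block orders on $c+r'$ elements, with every block of size at least $\lfloor c/m\rfloor$. An interval of any given length between $1$ and $z$ has at least $c/(2m)$ positions in a block. We count standard sets of size $z$ with at least $i$ extreme points.

* **The case $z\ge m$.** Require $|I_u|\ge2$ for $u\le h$, and $|I_\ell|\ge1$. Such sets have $m$ extreme points. The number of choices of lengths is
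$$\binom{z-m+\ell-1}{\ell-1}\ge\frac{(z/m)^{\ell-1}}{(\ell-1)!}.$$
Each choice gives at least $(c/(2m))^h$ sets.
* **The case $z<m$.** Then $r'<m\le\lfloor c/(4m)\rfloor$, so $r=r'<m$ and $z=r+i-1$. Choose lengths at most $2$ in the first $h$ blocks, with sum $z$, and with $\min(z,h)$ of them nonzero. This gives at least $(c/(2m))^{\min(z,h)}$ sets, and all $z\ge i$ elements of each are extreme.

In both cases the number of sets is
$$\Omega_m\big(c^{\min(h,\,r+i-1)}\min(r,c)^{\ell-1}\big).$$
If $\Bbbk$ is infinite, (7) finishes the proof.

If $\Bbbk$ has $q$ elements, choose the $\phi(s)$ independently and uniformly among the nonzero vectors of $W=\Bbbk^{r'}$. Let $I$ be one of the sets just counted. The vectors $\phi(I^\circ)$ are independent with probability at least $\prod_{t\ge1}(1-2^{-t})>1/4$. When they are, $W/V(I^\circ)$ has dimension $|\operatorname{ex}I|-i+1\ge1$.

With conditional probability at least $q^{-m^2}$, the extreme points of $I$ then map to a prescribed basis of this quotient followed by $i-1$ copies of its sum. In that event $\phi$ has rank $r'$, and $N_I$ is connected of nullity $i-1$, so $\beta(N_I)\ge1$.

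Some choice of $\phi$ realizes this event for at least a fraction $q^{-m^2}/4$ of the sets $I$. By (6), the cokernel of its model is the required module. ∎
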